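\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathsf{CC}}
\newcommand{\NC}{\mathsf{NC}}
\newcommand{\AC}{\mathsf{AC}}
\newcommand{\SC}{\mathsf{SC}}
\newcommand{\NL}{\mathsf{NL}}
\newcommand{\Ptime}{\mathsf{P}}
\newcommand{\bits}{\{0,1\}}
\DeclareMathOperator{\parity}{parity}
\DeclareMathOperator{\din}{in}
\DeclareMathOperator{\dout}{out}

\title{A Short Proof that Relativized $\CC$ and $\NC$ are Incomparable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2012 Cook, Filmus and L\^e proved that the relativized versions of the
comparator circuit class $\CC$ and the parallel class $\NC$ are incomparable,
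even if the oracle is promised to be strictly 1-Lipschitz, as comparator gates
are. We give a short, self-contained proof of their theorem. One direction uses
an oracle that corrects the first wrong bit of its query. The other direction
counts the places at which two runs of a circuit disagree.

Both proofs give more than was known. The first applies to plain iteration of
the oracle, a case that Cook, Filmus and L\^e left open. The second places the
separating relation in relativized $\NC^2$ rather than $\NC^3$, which is best
possible.
\end{abstract}

\section{Introduction}

A comparator gate receives two bits and returns them in sorted order. A
comparator circuit is built from such gates under the rule that no value is used
twice, although any number of copies of the input bits and their negations may
be supplied. Uniform polynomial size families of these circuits define
Subramanian's class $\CC$~\cite{Sub90}. Mayr and Subramanian~\cite{MS92} placed
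this class between $\NL$ and $\Ptime$, showed that stable marriage is complete
for it, and conjectured that neither of $\CC$ and $\NC$ contains the other.

Cook, Filmus and L\^e~\cite{CFL} proved a relativized form of the conjecture.
Flipping one input of a comparator gate flips exactly one output, and their
separations hold even for oracles with the same property, which are called
\emph{strictly 1-Lipschitz}. This restriction accounts for much of the work in
their proof.

\subsection{Our results}

We reprove the separation theorem of~\cite{CFL} in full: the upper bounds are
uniform, the lower bounds are nonuniform, and the hard oracles are strictly
1-Lipschitz. The only outside fact we use is Hoeffding's inequality. (The
equivalent definitions of unrelativized $\CC$, which are also established
in~\cite{CFL}, are a separate matter that we neither use nor revisit.)

\subsubsection{$\CC$ is not contained in $\NC$}
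The hard oracle holds a secret string and corrects the first bit at which the
query disagrees with it. Iterating this oracle $n$ times uncovers the secret,
whereas a round of $q$ parallel queries can be made to uncover only about
$\log q$ bits. Hence polynomial size circuits need oracle gates nested
$\Omega(n/\log n)$ deep in order to compute the $n$th iterate of a strictly
1-Lipschitz oracle on $n$ bits.

The corresponding bound in~\cite{CFL} is $\sqrt n$, for $\lfloor\sqrt n\rfloor$
steps of an iteration in which each query also carries a redundantly encoded
step number. Its proof divides the domain into ``blobs'', derives a sequence of
shrinking radii from ratios of Hamming ball volumes, and extends a partial
1-Lipschitz function in stages while maintaining eight invariants. None of this
is needed here, since our oracle is total and 1-Lipschitz from the start. A
remark in~\cite{CFL} asks about the iterate of an unstructured oracle, which is
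the relation we treat.

\subsubsection{$\NC$ is not contained in $\CC$}
Here the task is to iterate a function whose values the oracle reveals one bit
per query. We build the path of iterates one point at a time, choosing each new
point far from everything the circuit currently asks. Redirecting a gate to the
new point takes $\Omega(n)$ changed bits, and each gate that queried the
previous point supplies at most two. So the number of gates that reach the end
of the path drops by a factor of $\Omega(n)$ at every step.

The proof in~\cite{CFL} takes a random family of oracles, moves one of their
values through all possibilities along a Gray code, charges the resulting
``flip-paths'' to fresh and reused gates, and solves a recurrence for expected
gate counts. It then merges the family into a single oracle. Our argument
compares just two runs per step and involves no averaging. It also needs only
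$\log n$ iterations instead of $\log^2 n$, which improves $\NC^3$ to $\NC^2$.

\subsection{Background}

We borrow several ideas. Aehlig, Cook and Nguyen~\cite{ACN}, following
Takeuti~\cite{Tak95}, separated relativized circuit classes by iterating a
function given through its bit graph, and by fixing the oracle's answers one
layer at a time. Both of our relations are variants of theirs. Hiding a string
behind its first mismatch with the query is a familiar device, known in
black-box optimization as \textsc{LeadingOnes}. Badkobeh, Lehre and
Sudholt~\cite{BLS14} proved a parallel lower bound for it in a different model.
What we add is the observation that \emph{correcting} the first mismatch is a
strictly 1-Lipschitz operation.

The insight that an oracle gate with few useful outputs absorbs changes is due
to~\cite{CFL}, and Lemma~\ref{l:count} is a summed form of their flip-path
property. The parity bit in \eqref{e:tau} also comes from there. Altering an
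oracle at points that a computation hardly queries is in the spirit of the
hybrid argument of Bennett, Bernstein, Brassard and Vazirani~\cite{BBBV97}.

\subsubsection*{Paper organization}
Section~\ref{s:prelim} defines the circuit models. Section~\ref{s:sep} states
the theorem, proves its two items, and recovers the separation of $\SC$ from
$\CC$. Section~\ref{s:concl} mentions two open problems.

\section{Preliminaries}\label{s:prelim}

\subsection{Notation}
Bit positions in a string are numbered $1,2,\ldots$ from the left. We write
$|X|$ for the length of $X$, $\|X\|$ for its number of ones,
$\parity(X)=\|X\| \bmod 2$, and $d(X,Y)$ for Hamming distance. The $k$th iterate
of a function $f$ is $f^k$, and logarithms are to base 2.

\subsection{Oracles}
An \emph{oracle} is a length-preserving map $\alpha\colon\bits^*\to\bits^*$, and
$\alpha_n$ is its restriction to $\bits^n$.

\begin{definition}
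A map $g$ on strings is \emph{1-Lipschitz} if $d(g(X),g(X'))\le 1$ whenever
$d(X,X')=1$. It is \emph{strictly 1-Lipschitz} if $d(g(X),g(X'))=1$ whenever
$d(X,X')=1$.
\end{definition}

By changing one bit at a time, we see that a 1-Lipschitz map satisfies
$d(g(X),g(X'))\le d(X,X')$ for all $X,X'$ of the same length. The comparator
gate $(x,y)\mapsto(x\wedge y,\,x\vee y)$ and the $\neg$-gate are strictly
1-Lipschitz.

\subsection{Oracle circuits}
We use the models of~\cite{CFL}. A circuit for inputs of length $n$ may contain
\emph{oracle gates}, which have $n$ inputs and $n$ outputs and compute
$\alpha_n$. We refer to the input and output of such a gate as its \emph{query}
and its \emph{answer}. The \emph{nesting depth} of an oracle gate is the largest
number of oracle gates on a path ending at it, itself included.

An \emph{oracle comparator circuit} is an acyclic circuit of comparator gates,
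$\neg$-gates and oracle gates, with one designated output. Its sources are
labelled by constants, input bits or negated input bits, and labels may repeat.
Each source and each gate output feeds at most one gate input. Polynomial size
families of these circuits define $\CC(\alpha)$.

The class $\NC^k(\alpha)$ is defined by polynomial size circuits of depth
$O(\log^k n)$ that consist of $\neg$-gates, binary $\wedge$- and $\vee$-gates,
and oracle gates of nesting depth $O(\log^{k-1}n)$. Fan-out is unrestricted. The
union of these classes is $\NC(\alpha)$. A family of circuits is \emph{uniform}
if it is $\AC^0$-uniform.

\section{Oracle separations}\label{s:sep}

The following is the separation theorem of~\cite{CFL}, with $\NC^2(\alpha)$ in
place of the larger class $\NC^3(\alpha)$.

\begin{theorem}\label{t:main}
There are relations $R_1(X,\alpha)$ and $R_2(X,\alpha)$ such that:
\begin{itemize}
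\item[(i)] $R_1$ is in uniform $\CC(\alpha)$ but not in nonuniform
  $\NC(\alpha)$.
\item[(ii)] $R_2$ is in uniform $\NC^2(\alpha)$ but not in nonuniform
  $\CC(\alpha)$.
\end{itemize}
Both lower bounds apply even to circuits that are only required to be correct
for strictly 1-Lipschitz oracles.
\end{theorem}

Our relations depend on $X$ only through $n=|X|$. In the lower bounds we
therefore fix $X=0^n$, and we specify only $\alpha_n$, taking $\alpha$ to be the
identity at other lengths. We assume $n\ge2$ throughout.

\subsection{Proof of item (i) of Theorem~\ref{t:main}}

Let $R_1(X,\alpha)$ be the last bit of $\alpha_n^n(0^n)$. A chain of $n$ oracle
gates, started on $n$ zeros, computes it. Thus $R_1$ is in uniform
$\CC(\alpha)$. For the lower bound we use the following oracles.

\begin{definition}
Let $S\in\bits^{n-1}$ and $U\in\bits^n$. A position $i<n$ is \emph{wrong} in $U$
if $U$ and $S$ differ there. Position $n$ is always wrong. Let $\sigma_S(U)$ be
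the result of flipping the first wrong position of $U$.
\end{definition}

\begin{lemma}\label{l:sigma}
The map $\sigma_S$ is strictly 1-Lipschitz, and the last bit of
$\sigma_S^n(0^n)$ is $(n-\|S\|)\bmod 2$.
\end{lemma}

\begin{proof}
Let $U$ and $V$ differ only at position $j$. If they have the same first wrong
position, then their images also differ only at $j$. Otherwise $j$ is the first
wrong position of one of them, say $V$. Then $\sigma_S(V)=U$, which is at
distance 1 from $\sigma_S(U)$.

Starting from $0^n$, the first $\|S\|$ applications of $\sigma_S$ lead to $S0$.
Each of the remaining $n-\|S\|$ applications flips the last bit.
\end{proof}

\begin{theorem}\label{t:depth}
Let $C$ be a circuit with arbitrary Boolean gates and $q$ oracle gates, each of
nesting depth at most $t$. If $C$ computes $R_1$ for all oracles $\sigma_S$,
then $t\lceil\log(q+1)\rceil\ge n-1$.
\end{theorem}

\begin{proof}
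Put $b=\lceil\log(q+1)\rceil$ and suppose that $tb<n-1$. For $k=0,\ldots,t$ we
find a string $P_k$ of length $kb$ with the following property:
\begin{quote}
Every oracle gate of nesting depth at most $k$ gives the same answer for all $S$
that begin with $P_k$.
\end{quote}
Let $P_0$ be empty. Given $P_k$, the queries at nesting depth $k+1$ are the same
for all $S$ that begin with $P_k$. There are fewer than $2^b$ of them, so some
extension $P_{k+1}$ of $P_k$ by $b$ bits is a prefix of none of them. If $S$
begins with $P_{k+1}$, then the first wrong position of each such query is its
first disagreement with $P_{k+1}$. Hence $P_{k+1}$ determines the answers.

It follows that $C$ has the same output for all $S$ that begin with $P_t$. Since
$|P_t|<n-1$, these include strings of both parities. By Lemma~\ref{l:sigma},
$C$ errs on one of them.
\end{proof}

For polynomial $q$ we get $t=\Omega(n/\log n)$, while $\NC(\alpha)$ allows only
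polylogarithmic $t$. This proves item (i).

\subsection{Proof of item (ii) of Theorem~\ref{t:main}}

Let $\ell=\lfloor n/2\rfloor$, and call the first $\ell$ bits of a query its
\emph{address}. For $1\le i\le\ell$, let $E_i\in\bits^{n-\ell}$ have a single
one, at position $i$. An oracle $\alpha$ describes a function
$F_\alpha\colon\bits^\ell\to\bits^\ell$ by the rule
\[
  \text{bit $i$ of $F_\alpha(Y)$}\;=\;\text{the first bit of $\alpha(YE_i)$}.
\]
Let $R_2(X,\alpha)$ be the last bit of $F_\alpha^m(0^\ell)$, where
$m=\lceil\log n\rceil$. One layer of $\ell$ oracle gates evaluates $F_\alpha$,
so $m$ identical layers compute $R_2$. Thus $R_2$ is in uniform $\NC^2(\alpha)$,
even if each oracle gate is charged depth $\log n$.

Every $f\colon\bits^\ell\to\bits^\ell$ is described by some oracle. Let $h(U)$
be bit $i$ of $f(Y)$ if $U=YE_i$, and 0 if $U$ has no such form. Define
\begin{equation}\label{e:tau}
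  \tau_f(U)=\bigl(h(U),\;h(U)\oplus\parity(U),\;0,\ldots,0\bigr).
\end{equation}
Then $F_{\tau_f}=f$, and these oracles have three further properties.
\begin{itemize}
\item[(a)] $\tau_f$ is strictly 1-Lipschitz. Indeed, flipping a bit of $U$ flips
  the XOR of the first two bits of the answer, and hence exactly one of them.
\item[(b)] $d(\tau_f(U),\tau_{f'}(V))\le2$ for all $f,f',U,V$.
\item[(c)] $\tau_f(U)$ depends on $f$ only through its value at the address of
  $U$.
\end{itemize}

The fan-out restriction enters only through the next lemma.

\begin{lemma}\label{l:count}
Run an oracle comparator circuit twice on the same input, with oracles $\alpha$
and $\beta$. Let $U_G$ and $V_G$ be the queries of the oracle gate $G$ in the
two runs, and let
\[
  \Delta_G=d(U_G,V_G)-d\bigl(\alpha(U_G),\beta(V_G)\bigr).
\]
Then $\sum_G\Delta_G\le0$, where the sum is over all oracle gates.
\end{lemma}

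\begin{proof}
For any gate $G$, let $\din(G)$ and $\dout(G)$ count the inputs and the outputs
of $G$ at which the runs disagree. The runs agree at the sources. So every
disagreeing gate input is fed by a disagreeing gate output, and no output feeds
two inputs. Therefore the sum of $\din(G)-\dout(G)$ over all gates is at most 0.
The term of an oracle gate is $\Delta_G$. Every other gate is 1-Lipschitz, so
its term is nonnegative and can be dropped.
\end{proof}

\begin{theorem}\label{t:size}
Let $\ell\ge16$ and $m\ge1$. Let $C$ be an oracle comparator circuit with $q$
oracle gates which, for every $f$, outputs the last bit of $f^m(0^\ell)$ when
run with $\tau_f$. Then
\[
  q\ge\min\bigl((\ell/8-1)^{m-1},\;e^{\ell/8}-m\bigr).
\]
\end{theorem}

\begin{proof}
Suppose that $q$ is smaller than both quantities. We choose distinct strings
$Y_0,\ldots,Y_{m-1}\in\bits^\ell$ in turn, starting with $Y_0=0^\ell$. Once
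$Y_0,\ldots,Y_k$ are chosen, let $f_k$ map $Y_j$ to $Y_{j+1}$ for $j<k$, and map
all other strings to $0^\ell$. Let \emph{run $k$} be the run of $C$ with
$\tau_{f_k}$, and let $q_k$ be the number of oracle gates whose query in run $k$
has address $Y_k$.

For $k<m-1$, choose $Y_{k+1}$ at distance greater than $\ell/4$ from
$Y_0,\ldots,Y_k$ and from every address queried in run $k$. This is possible
because there are at most $q+m<e^{\ell/8}$ strings to avoid, and by Hoeffding's
inequality~\cite{Hoe63} at most an $e^{-\ell/8}$ fraction of $\bits^\ell$ lies
within distance $\ell/4$ of any given string.

Apply Lemma~\ref{l:count} with $\alpha=\tau_{f_k}$ and $\beta=\tau_{f_{k+1}}$.
The oracle gates $G$ fall into three groups.
\begin{itemize}
\item For $q_{k+1}$ gates, $V_G$ has address $Y_{k+1}$. Then
  $d(U_G,V_G)>\ell/4$ by the choice of $Y_{k+1}$, so $\Delta_G\ge\ell/4-2$
  by~(b).
\item For at most $q_k$ other gates, $U_G$ has address $Y_k$. Then
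  $\Delta_G\ge-2$ by~(b).
\item For the remaining gates, $\alpha(U_G)=\beta(U_G)$ by~(c), since $f_k$ and
  $f_{k+1}$ differ only at $Y_k$. Then $\Delta_G\ge0$, since $\beta$ is
  1-Lipschitz by~(a).
\end{itemize}
Summing gives $(\ell/4-2)\,q_{k+1}-2q_k\le0$, that is,
\[
  q_{k+1}\le\frac{q_k}{\ell/8-1}.
\]
Since $q_0\le q<(\ell/8-1)^{m-1}$, we conclude that $q_{m-1}=0$.

Let $f'$ be $f_{m-1}$ with its value at $Y_{m-1}$ changed from $0^\ell$ to
$1^\ell$. No query in run $m-1$ has this address, so by~(c) the run with
$\tau_{f'}$ agrees with run $m-1$ gate by gate. However, the $Y_j$ are distinct,
so $f_{m-1}^m(0^\ell)=0^\ell$ while $(f')^m(0^\ell)=1^\ell$. Thus $C$ errs on
one of the two oracles.
\end{proof}

For $m=\lceil\log n\rceil$ the bound is $n^{\Omega(\log n)}$. This proves item
(ii), and with it Theorem~\ref{t:main}.

\begin{remark}\leavevmode
\begin{itemize}
\item Item (ii) fails for $\NC^1(\alpha)$. A path in an $\NC^1(\alpha)$ circuit
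  meets $O(\log n)$ gates of fan-in at most two and $O(1)$ gates of fan-in $n$,
  so the circuit unrolls into a polynomial size formula. A formula becomes an
  oracle comparator circuit once each $\wedge$ and $\vee$ is replaced by one
  output of a comparator gate.
\item Unrolling the circuit for $F_\alpha^m$ in the same way uses
  $1+\ell+\cdots+\ell^{m-1}$ oracle gates. So the first term in
  Theorem~\ref{t:size} is tight up to a constant factor in the base.
\item As in~\cite{CFL}, the lower bound survives if comparator gates are
  replaced by arbitrary 1-Lipschitz gates, since Lemma~\ref{l:count} uses
  nothing else about them.
\end{itemize}
\end{remark}

\subsection{$\SC$ vs $\CC$}

The class $\SC^2$ consists of the problems that a single machine can solve in
polynomial time and $O(\log^2 N)$ space, where $N$ is the input length. The
padding argument of~\cite{CFL} carries over. On inputs of length $N$, use the
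oracle at length $n=2\ell$, where $\ell=m=\lceil\log N\rceil^2$, and ask for the
last bit of $F_\alpha^m(0^\ell)$. A machine needs to store only two consecutive
iterates, one query with its answer, and some counters. The problem is therefore
in relativized $\SC^2$. By Theorem~\ref{t:size}, comparator circuits for it need
$2^{\Omega(\log^2N)}$ oracle gates.

\section{Conclusion}\label{s:concl}

Theorem~\ref{t:depth} is tight for the oracles $\sigma_S$ up to a constant
factor, because one round can try all extensions of the known prefix of $S$ by
$\lceil\log n\rceil$ bits. We do not know whether some other family of
1-Lipschitz oracles forces polynomial size circuits for $R_1$ to have nesting
depth $\Omega(n)$. The unrelativized conjecture of Mayr and Subramanian remains
open, and either half of it would separate $\NL$ from $\Ptime$.

\end{document}
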